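\documentclass[reqno,11pt]{amsart}
\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{rem}{Remark}

\begin{document}
\title[A short proof of uniqueness of bound states]
{A short proof of the uniqueness of bound states of a weighted semilinear equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cort\'azar, Garc\'{\i}a-Huidobro and Herreros gave conditions under which
$$\mathrm{div}(\mathsf q\,\nabla u)+\mathsf q\,f(u)=0\quad\mbox{in }\mathbb R^n,
\qquad \lim_{|x|\to\infty}u(x)=0,$$
has, for each $k$, at most one radial solution with $u(0)>0$ and exactly $k$
sign changes. We give a short and self-contained proof, under weaker
hypotheses. A direct comparison of any two bound states shows that the one
starting higher changes sign more often. The proof uses neither the linearized
equation, nor continuous dependence on the initial value, nor shooting.
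\end{abstract}

\maketitle

\section{Introduction and main results}

This note concerns the radial solutions of
$\mathrm{div}(\mathsf q\,\nabla u)+\mathsf q\,f(u)=0$ in $\mathbb R^n$ that
vanish at infinity, where $\mathsf q$ is a positive radial weight. With $r=|x|$
and $q=r^{n-1}\mathsf q$, the problem reads
\begin{equation}\label{eq}
\begin{gathered}
(q\,u')'+q\,f(u)=0,\quad r>0,\\
u'(0)=0,\qquad \lim_{r\to\infty}u(r)=0.
\end{gathered}
\end{equation}
Here $f\in C(-c,c)$ with $0<c\le\infty$, and solutions are functions in
$C^1[0,\infty)\cap C^2(0,\infty)$ with values in $(-c,c)$. By a
\emph{bound state} we mean a solution with $u(0)>0$ and finitely many sign
changes. It may have compact support.

For $q=r^{n-1}$, uniqueness of the positive solution is a classical subject, see
\cite{coff,ps,kw,fls,st}. Solutions with one sign change were treated in
\cite{troy,cgy1}, and solutions with any number of sign changes in \cite{cgy2}.
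More recently Tang \cite{tang} settled the case $f(u)=|u|^{p-1}u-u$, $n\ge3$,
and Badalucco \cite{bad} extended this to a class of weights. For general
weights and nonlinearities, uniqueness for every number of sign changes is due
to Cort\'azar, Garc\'{\i}a-Huidobro and Herreros \cite[Theorem 4]{cgh}, and this
is the result we reprove. The other three theorems of \cite{cgh} deal with at
most one sign change under different hypotheses, and are not considered here.

Let $F(s)=\int_0^sf(t)\,dt$ and fix a constant $C\ge0$. The conditions on the
nonlinearity are:
\begin{enumerate}
\item[$(F_1)$] $f$ is odd, and there is $\beta\in(0,c)$ such that $F\le0$ on
$[0,\beta]$, $F(\beta)=0$, and $f>0$ on $[\beta,c)$;
\item[$(F_2)$] $f\in C^1(\beta,c)$ and $(F/f)'\ge C$ on $(\beta,c)$.
\end{enumerate}
The weight $q\in C^1(0,\infty)$ is positive, with $1/q\in L^1(1,\infty)$. In
terms of
$$h(r)=q(r)\int_r^\infty\frac{dt}{q(t)},\qquad K(r)=\int_0^rh(t)\,dt,\qquad
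G=\frac{q'K}{qh}-\frac12,$$
we require that on $(0,\infty)$
\begin{enumerate}
\item[$(Q_1)$] $h'$ is positive and nonincreasing;
\item[$(Q_2)$] $0\le G\le C$, and $\tilde G:=Gh/\sqrt K$ is nondecreasing;
\item[$(Q_3)$] $(C-G)h$ is nondecreasing.
\end{enumerate}

\begin{Theorem}\label{main}
Assume $(F_1)$-$(F_2)$ and $(Q_1)$-$(Q_3)$. If $u_1$ and $u_2$ are bound states
with exactly $k_1$ and $k_2$ sign changes, then
$$u_1(0)<u_2(0)\quad\Longrightarrow\quad k_1<k_2.$$
For every $k\ge0$ there is at most one bound state with exactly $k$ sign
changes.
\end{Theorem}

\begin{rem}
Theorem \ref{main} contains \cite[Theorem 4]{cgh}. In that theorem $f$ is odd,
$f\le0$ on $[0,b]$, $f>0$ on $(b,c)$, and $F(\beta)=0$ for some $\beta\in(b,c)$,
which gives $(F_1)$. Conditions $(F_2)$, $(Q_1)$ and $(Q_2)$ are among its
hypotheses. It also assumes that $h^{1-a}(C-G)$ is nondecreasing for some
$a\in(0,1)$, and multiplying this nonnegative function by $h^a$ gives $(Q_3)$.
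Its remaining hypotheses need not be imposed. In particular, $f$ may be merely
continuous on $[0,\beta]$ and may change sign there any number of times.
\end{rem}

For example, if $q=r^{n-1}$ with $n>2$, then $h=r/(n-2)$ and $G\equiv(n-2)/2$,
and $(Q_1)$-$(Q_3)$ hold with $C=(n-2)/2$.

The proofs in \cite{cgy2,cgh} compare solutions whose initial values are close
to that of a bound state. Closeness, together with a study of the zeros of
$\partial u/\partial\alpha$, $\alpha=u(0)$, ensures that the two graphs enter
each interval of monotonicity in a known order and then cross. A continuation
argument over the sets of initial values turns this local information into
uniqueness. Our observation is that the three inequalities \eqref{order} below
propagate \emph{whatever the order of the graphs, and whether or not they
cross}. Two arbitrary bound states can therefore be compared, and no other
solution has to be considered.

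The tools for the comparison come from earlier work. Our functional $J$ joins
the functionals $-\mathcal T$ and $\widehat W^2/2$ of \cite{cgh}, which descend
from those in \cite{cgy2,et,fls,ps}. The computations (b) and (c) in Section
\ref{uniq}, the evaluation of $J$ where the values of $h|u'|$ agree, and the
induction over the extrema are adapted from \cite{cgy2,cgh}. Comparing energies
at equal heights, as in (a), is the separation technique of Peletier and Serrin
\cite{ps}. For $q=r^{n-1}$, Herreros \cite{her} compares solutions that need not
be close along their first descent.

\section{Preliminaries}

\subsection{The weight and the functionals}\mbox{ }\\

Put $p=q'/q$ and $A=K/h^2$. By $(Q_1)$, $h$ is increasing and concave, so it
extends continuously to $r=0$, and $K(r)=O(r^2)$ as $r\to\infty$. The definition
of $h$ gives $p=(1+h')/h$. Moreover $h^2\ge2\int_0^rhh'\ge2h'K$, that is,
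$A'\ge0$. Since $G=\tilde G\sqrt A$, we conclude that
\begin{equation}\label{mon}
p\mbox{ is positive and decreasing,}\qquad
q,\ h,\ K,\ A,\ G,\ \tilde G\mbox{ are nondecreasing.}
\end{equation}

Define $g(s)=F(s)/f(s)$ for $|s|>\beta$ and $g(s)=0$ for $|s|\le\beta$. This
function is odd and continuous. Its primitive $\Gamma(s)=\int_0^sg(t)\,dt$ is
even, vanishes on $[-\beta,\beta]$, and is strictly increasing on $[\beta,c)$.
For a solution $u$ we set
$$E=\tfrac12(u')^2+F(u),\qquad J=KE+g(u)hu'+\Gamma(u).$$
The function $-u$ is also a solution, with the same $E$ and $J$. The equation
gives $E'=-p(u')^2$ and $(hu')'=-u'-hf(u)$, and hence
\begin{equation}\label{Jprime}
J'=\begin{cases}
\bigl(g'(u)-G\bigr)h(u')^2&\mbox{where }|u|>\beta,\\[2pt]
hF(u)-Gh(u')^2&\mbox{where }|u|<\beta.
\end{cases}
\end{equation}
In the first case $g'(u)\ge C\ge G$, so
\begin{equation}\label{Jup}
J\mbox{ is nondecreasing on every interval where }|u|>\beta.
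\end{equation}

\subsection{Elementary properties of bound states}

\begin{lemma}\label{shape}
Let $u$ be a bound state with exactly $k$ sign changes. There are points
$0=T_0<\dots<T_k<T_{k+1}=R\le\infty$ with the following properties.
\begin{enumerate}
\item[(i)] $E>0$ on $[0,R)$, and $u\equiv0$ on $[R,\infty)$ if $R<\infty$.
\item[(ii)] The critical points of $u$ in $[0,R)$ are $T_0,\dots,T_k$, and
$(-1)^ju(T_j)>\beta$ for $0\le j\le k$.
\item[(iii)] $\liminf_{r\uparrow R}qE=\liminf_{r\uparrow R}KE=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The energy $E$ is nonincreasing. Its limit at infinity is also that of
$(u')^2/2$, and so equals $0$ because $u$ is bounded. Thus $E\ge0$. Let $R$ be
the first zero of $E$, or $R=\infty$ if there is none. On $[R,\infty)$ we have
$E\equiv0$, hence $u'\equiv0$ and $u\equiv0$. In particular $R>0$.

(ii) At a critical point in $[0,R)$ we have $F(u)=E>0$, so $|u|>\beta$ and
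$uf(u)>0$. Since $(qu')'=-qf(u)$, the critical point is isolated, and it is a
positive maximum or a negative minimum. Therefore $u$ changes sign exactly once
between consecutive critical points, and these are finite in number. After the
last one $u$ tends monotonically to $0$, so there are exactly $k+1$ of them.

(iii) Near $R$ we have $F(u)\le0$, so $(q^2E)'=2qq'F(u)\le0$ and
$qE=(q^2E)^{1/2}E^{1/2}\to0$. If $KE\ge\varepsilon>0$ near $R$, then $R=\infty$
and $(u')^2\ge2E\ge2\varepsilon/K$ for large $r$. As $K=O(r^2)$, this
contradicts the boundedness of $u$.
\end{proof}

\begin{lemma}\label{ivp}
Two bound states with the same initial value coincide.
\end{lemma}

\begin{proof}
It suffices to show that if $u_1=u_2$ on $[0,r_0]$, $r_0\ge0$, then $u_1=u_2$
slightly beyond $r_0$. If their common energy at $r_0$ is zero, this follows
from Lemma \ref{shape}(i), so suppose that it is positive.

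If $u_i'(r_0)=0$, then $|u_i(r_0)|>\beta$ and $f$ is Lipschitz near $u_i(r_0)$.
Since $q$ increases, the equation gives
$|u_1'-u_2'|(r)\le\int_{r_0}^r|f(u_1)-f(u_2)|$, and Gronwall's inequality
applies.

If $u_i'(r_0)\ne0$, take $s=u_i$ as the independent variable. Then $r$ and
$z=qu_i'$ satisfy $dr/ds=q(r)/z$ and $dz/ds=-q(r)^2f(s)/z$. This system is
continuous in $s$ and locally Lipschitz in $(r,z)$, so its solution is unique.
\end{proof}

\section{Uniqueness of bound states}\label{uniq}

We call the restriction of a bound state to $(T_j,T_{j+1})$ its $j$-th
\emph{arc}. Let $u_1,u_2$ be bound states with $k_1,k_2$ sign changes, and fix
$0\le j\le\min\{k_1,k_2\}$. After multiplication by $(-1)^{j+1}$, the $j$-th arc
of $u_i$ increases from a value $-m_i<-\beta$ to a value $M_i$, where
$$M_i>\beta\quad\mbox{if }j<k_i,\qquad M_i=0\quad\mbox{if }j=k_i.$$
Its inverse $r_i(s)$ is $C^1$ on $(-m_i,M_i)$. It extends continuously to
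$-m_i$, and also to $M_i$ when $M_i>\beta$. We write $v_i(s)=u_i'(r_i(s))$, and
we use the subscript $i$ for any other quantity evaluated along $u_i$ at
$r=r_i(s)$. Thus $E_i,J_i,h_i,q_i,\dots$ are functions of $s$.

The theorem reduces to the following comparison along one arc.

\begin{proposition}\label{arc}
Suppose that
\begin{equation}\label{start}
m_1<m_2\quad\mbox{and}\quad J_1(-m_1)<J_2(-m_2).
\end{equation}
Then $M_1<M_2$. If moreover $M_1>\beta$, then $J_1(M_1)<J_2(M_2)$.
\end{proposition}

\begin{proof}[\bf Proof of Theorem \ref{main} from Proposition \ref{arc}]
Let $u_1(0)<u_2(0)$. Both values exceed $\beta$ and $J=\Gamma(u(0))$ at $r=0$,
so \eqref{start} holds for $j=0$. Whenever \eqref{start} holds for the $j$-th
arcs, the proposition gives $M_2>0$, that is, $j<k_2$. If also $j<k_1$, its
conclusion is exactly \eqref{start} for the next pair of arcs. By induction we
reach $j=k_1$, and so $k_1<k_2$. Hence two bound states with the same number of
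sign changes have the same initial value, and they coincide by Lemma \ref{ivp}.
\end{proof}

\subsection{Proof of Proposition \ref{arc}}\mbox{ }\\

Let $F^+=\max\{F,0\}$ and
\begin{equation}\label{w}
w_i=h_i\sqrt{2\bigl(E_i-F^+(s)\bigr)}.
\end{equation}
Since $w_i=h_iv_i$ for $|s|\ge\beta$, and $g(s)=0$ otherwise, we have
\begin{equation}\label{Jw}
J_i=\tfrac12A_iw_i^2+K_iF^+(s)+g(s)w_i+\Gamma(s).
\end{equation}
We follow the three inequalities
\begin{equation}\label{order}
E_1<E_2,\qquad w_1<w_2,\qquad J_1<J_2
\end{equation}
as $s$ increases. They hold at $s=-m_1$: there $v_1=0<v_2$, and
$J_1(-m_1)<J_2(-m_2)\le J_2(-m_1)$ by \eqref{start} and \eqref{Jup}.

Let $\sigma\le\min\{M_1,M_2\}$ be the largest number such that \eqref{order}
holds on $[-m_1,\sigma)$. On this interval $v_1<v_2$, so $r_1-r_2$ is strictly
increasing, because $dr_i/ds=1/v_i$. We may therefore choose
$\tau\in(-m_1,\sigma)$ such that neither $r_1-r_2$ nor $|s|-\beta$ vanishes on
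$L=[\tau,\sigma)$. The monotonicity properties \eqref{mon} are used throughout
what follows.

\medskip
\noindent\underline{Step 1:} On $L$ we have:
\begin{enumerate}
\item[(a)] if $r_1<r_2$, then $q_1(E_2-E_1)$ is nondecreasing;
\item[(b)] if $|s|>\beta$, then $J_2-J_1$ is nondecreasing;
\item[(c)] if $r_1>r_2$ and $|s|<\beta$, then $\sqrt{J_2}-\sqrt{J_1}$ is
nondecreasing.
\end{enumerate}

For (a), the relations $dE_i/ds=-p_iv_i$, $dq_1/ds=p_1q_1/v_1$ and
$E_2-E_1=(v_2^2-v_1^2)/2$ give
$$\frac{d}{ds}\bigl[q_1(E_2-E_1)\bigr]
=q_1\Bigl[p_1\frac{(v_2-v_1)^2}{2v_1}+(p_1-p_2)v_2\Bigr]\ge0.$$

For (b), by \eqref{Jprime},
$$\frac{dJ_i}{ds}=\bigl(g'(s)-G_i\bigr)w_i
=\bigl[(g'(s)-C)h_i+(C-G_i)h_i\bigr]v_i .$$
If $r_1>r_2$, use the first expression: $0\le g'-G_1\le g'-G_2$ and $w_1<w_2$.
If $r_1<r_2$, use the second: $v_1<v_2$, and by $(F_2)$, $(Q_2)$ and $(Q_3)$ the
bracket is a nonnegative nondecreasing function of $r_i$.

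For (c), we have $J_i=K_iE_i>0$ and $v_i^2=2E_i+2|F(s)|$, so \eqref{Jprime}
gives
$$-2\frac{d}{ds}\sqrt{J_i}
=\frac{h_i|F(s)|}{v_i\sqrt{J_i}}+\tilde G_i\sqrt{2+\frac{2|F(s)|}{E_i}}.$$
By \eqref{order} and $r_1>r_2$, each term on the right is at least as large for
$i=1$ as for $i=2$.

\medskip
\noindent\underline{Step 2:} We deal with the case in which one of the arcs ends
at $\sigma=0$.

Suppose that $\sigma=M_2=0$, so that $|s|<\beta$ on $L$. If $r_1<r_2$ on $L$,
then $q_2E_2\ge q_1(E_2-E_1)$ has a positive lower bound on $L$ by (a). If
$r_1>r_2$ on $L$, then $K_2E_2=J_2$ has a positive lower bound on $L$ by (c).
Both conclusions contradict Lemma \ref{shape}(iii) for $u_2$, so this case does
not occur.

Consequently, if $\sigma=M_1=0$, then $M_2>0$ and the proposition is proved. In
all remaining cases $r_1$ and $r_2$ are finite, positive and continuous at
$\sigma$.

\medskip
\noindent\underline{Step 3:} In the remaining cases, \eqref{order} still holds
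at $s=\sigma$.

Suppose first that $r_1<r_2$ on $L$. At $\sigma$ we have $r_1\le r_2$, and
$E_1<E_2$ by (a). Hence $w_1<w_2$ by \eqref{w}. The inequality $J_1<J_2$ follows
from (b) if $|s|>\beta$ on $L$, and from $J_i=K_iE_i$ if $|s|<\beta$ on $L$.

Suppose next that $r_1>r_2$ on $L$. At $\sigma$ we have $r_1\ge r_2$ and
$w_1\le w_2$ by continuity, and $J_1<J_2$ by (b) or (c). Since $A_1\ge A_2$ and
$K_1\ge K_2$, the equality $w_1=w_2$ would give $J_1\ge J_2$ by \eqref{Jw}. Thus
$w_1<w_2$. As $h_1\ge h_2$, \eqref{w} then gives $E_1<E_2$.

\medskip
By continuity and the maximality of $\sigma$, it follows that
$\sigma=\min\{M_1,M_2\}$. The case in which this minimum is $0$ was settled in
Step 2, so $\sigma>\beta$. Since $v_2(\sigma)>v_1(\sigma)\ge0$ while
$v_2(M_2)=0$, we obtain $\sigma=M_1<M_2$. Finally, \eqref{order} and \eqref{Jup}
give
$$J_1(M_1)<J_2(M_1)\le J_2(M_2),$$
which completes the proof.\qed

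\end{document}
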